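\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Fermion Systems in Discrete Space-Time -- \\
A Short Proof of Spontaneous Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}
\newtheorem{Example}[Def]{Example}
\numberwithin{equation}{section}

\newcommand{\Proof}{\noindent{\em{Proof.}}\ }
\newcommand{\QED}{\ \hfill \rule{2mm}{2.25mm}\par\medskip}
\newcommand{\QEDrem}{\ \hfill $\blacklozenge$}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\Sm}{\mathcal{S}_m}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
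\maketitle

\begin{abstract}
A short proof is given of Finster's theorem that a system of~$f$ fermions on~$m$
space-time points with spin dimension~$(n,n)$ cannot be permutation symmetric
if~$n<f<m-1$. The method is to count projectors in the algebras generated by the
local correlation operators. The only tool is the spectral theorem for Hermitian
matrices. The additional lower bound on~$m$ in the original theorem is not needed.
\end{abstract}

\tableofcontents

\section{Discrete Fermion Systems with Permutation Symmetry} \label{sec1}
We work in the setting of~\cite[Section~1]{F}, which is as follows.
By~$(H, \bra .|. \ket)$ we denote a complex vector space of finite dimension with a
Hermitian form which is non-degenerate, but in general indefinite. A
{\em{projector}} is a self-adjoint idempotent. The space-time
points~$x \in M=\{1,\ldots,m\}$ are described by projectors~$E_x$ on~$H$ with
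\beq \label{complete}
E_x E_y \;=\; \delta_{xy}\, E_x \:, \qquad \sum_{x \in M} E_x \;=\; \1 \:.
\eeq
The signature~$(p_x,q_x)$ of~$E_x(H)$ is the {\em{spin dimension}} at~$x$; here~$q_x$
is the largest dimension of a negative definite subspace of~$E_x(H)$.
The particles are described by a further projector~$P$, the {\em{fermionic projector}},
whose image is negative definite. Its rank~$f$ is the {\em{number of particles}}.
The data~$(H, \bra .|. \ket, (E_x)_{x \in M}, P)$ form a
{\bf{discrete fermion system}}. We write~$\Sm$ for the symmetric group of~$M$.

\begin{Def} \label{defouter}
The system has~$\Og \subset \Sm$ as an {\bf{outer symmetry group}} if
each element~$\sigma$ of the subgroup~$\Og$ is implemented by some unitary operator~$U$ on~$H$,
meaning that
\beq \label{USdef}
UPU^{-1} \;=\; P \:, \qquad U E_x U^{-1} \;=\; E_{\sigma(x)} \quad
\mbox{for all } x \in M \:.
\eeq
\end{Def}

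The main result of~\cite{F} (Theorem~9.1) excludes the outer symmetry group~$\Sm$
for systems of spin dimension~$(n,n)$ with~$n<f<m-1$, provided that
\beq \label{mbound}
m > 3 \quad \mbox{if } n=1\:, \qquad
m > \max \big(2n+1,\; 4 \lfloor \log_2 n \rfloor + 6 \big) \quad \mbox{if } n>1\:.
\eeq
The difficulty is that the operators~$U$ in~(\ref{USdef}) are not unique and need
not form a group representation. In~\cite{F} they are made into one by reducing the
gauge group, decomposing the system into simple systems and fixing the remaining
phases in three separate cases. This involves the hook formula and the
representations of Clifford algebras, which is where~(\ref{mbound}) comes from.
Our aim is to prove the theorem, without assuming~(\ref{mbound}), by an argument
for which the choice of the operators~$U$ is irrelevant.

Two earlier works are closely related. First, the passage to local correlation
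operators in Section~\ref{sec2} is taken from Diethert, Finster and
Schiefeneder~\cite[Section~4.1]{DFS}. It was used in~\cite[Section~4]{F2} for a direct
proof in the single case~$n=1$, $f=2$, $m=4$. Second, a set of matrices all of whose
permutations are induced by conjugations is known in group theory as a
{\em{totally symmetric set}}, a notion which goes back to Kordek and Margalit~\cite{KM}.
Caplinger and Salter~\cite[Theorem~A]{CS} showed that such a set of complex
$f \times f$-matrices has at most~$f+1$ elements (see also the survey~\cite{CM}).
The statement of our Proposition~\ref{prpequal} is the special case of their bound for
self-adjoint matrices and unitary conjugations, so that Finster's theorem could also
be deduced from~\cite{CS} and Lemma~\ref{lemmaF} below. However, the bound is obtained
in~\cite{CS} by a long induction, carried out jointly with a bound for arrangements of
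subspaces and a classification of the extremal sets. The contribution of the present
paper is a direct proof of Proposition~\ref{prpequal}, which takes half a page.
No result of the papers just cited enters our proof.

\section{Reduction to the Local Correlation Operators} \label{sec2}
Since~$I := P(H)$ is negative definite, $(u|v) := -\bra u|v \ket$ is a scalar product
on~$I$. We thus obtain a Hilbert space of dimension~$f$.

\begin{Def}
The {\bf{local correlation operator}} at~$x \in M$ is
\[ F_x \;:=\; P E_x|_I \;:\; I \rightarrow I \:. \]
\end{Def}
The next lemma contains everything we need to know about the fermion system.

\begin{Lemma} \label{lemmaF}
The operators~$F_x$ are self-adjoint and have the following properties.
\begin{description}
\item[(i)] If~$U$ satisfies~(\ref{USdef}), then~$U_\sigma := U|_I$ is a unitary
operator on~$I$ with
\beq \label{Fsymm}
U_\sigma\, F_x\, U_\sigma^{-1} \;=\; F_{\sigma(x)} \qquad \mbox{for all } x \in M\:.
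\eeq
\item[(ii)] If~$F_1 = \cdots = F_m$, then~$f \leq q_x$ for all~$x \in M$.
\end{description}
\end{Lemma}
\Proof As~$P$ and~$E_x$ are projectors, we have for all~$u,v \in I$
\beq \label{form}
(u \,|\, F_x v) \;=\; -\bra u \,|\, E_x v \ket \;=\; -\bra E_x u \,|\, E_x v \ket \:,
\eeq
and so~$F_x$ is self-adjoint. An operator~$U$ as in~(\ref{USdef}) commutes with~$P$.
Hence it maps~$I$ isometrically onto itself, and~$U P E_x U^{-1} = P E_{\sigma(x)}$.
This gives~(i).

By~(\ref{complete}), the~$F_x$ sum to the identity on~$I$. If they coincide,
then~$F_x = \1/m$, and~(\ref{form}) shows that~$\bra E_x u \,|\, E_x u \ket < 0$ for every
non-zero~$u \in I$. Thus~$E_x$ maps~$I$ injectively onto a negative definite subspace
of~$E_x(H)$, proving~(ii).
\QED

\section{Spontaneous Breaking of the Permutation Symmetry} \label{sec3}
We now state the theorem. For spin dimension~$(n,n)$ it
is~\cite[Theorem~9.1]{F} with the hypothesis~(\ref{mbound}) removed.

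\begin{Thm} \label{thmmain}
Let~$(H, \bra .|. \ket, (E_x)_{x \in M}, P)$ be a discrete fermion system and
set~$n = \min_{x \in M} q_x$. If
\beq \label{fbound}
n \;<\; f \;<\; m-1 \:,
\eeq
then~$\Sm$ is not an outer symmetry group of the system.
\end{Thm}

The idea of the proof is to take the operators~$F_1, F_2, \ldots$ into account one after
the other, and to use them for cutting~$I$ into orthogonal pieces. If the~$F_x$ are
permutation symmetric and distinct, a step which produces no new piece is followed by a
step which produces at least two. This goes on as long as three unused points are left.
Thus we end up with at least~$m-1$ pieces, whereas there is room for only~$f$.

To make this precise, let~$F_1, \ldots, F_m$ be any self-adjoint operators on a
finite-dimensional Hilbert space~$I$. For~$0 \leq k \leq m$ we let~$\A_k$ be the complex
algebra generated by~$\1, F_1, \ldots, F_k$. These algebras increase with~$k$ and are closed
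under taking adjoints. We say that a projector~$Q \in \A_k$ {\bf{splits}} in~$\A_k$
if it is the sum of two non-zero, mutually orthogonal projectors in~$\A_k$.
The following fact is standard.

\begin{Lemma} \label{lemmasplit}
If a projector~$Q \in \A_k$ does not split in~$\A_k$, then~$QAQ$ is a multiple of~$Q$
for every~$A \in \A_k$.
\end{Lemma}
\Proof By linearity we may take~$A$ self-adjoint. The spectral projectors of the
restriction of~$QAQ$ to~$Q(I)$, extended by zero, have the form~$Q\, p(QAQ)$ with
polynomials~$p$. Hence they lie in~$\A_k$. Since they sum to~$Q$, which does not split,
this restriction has at most one eigenvalue.
\QED

\begin{Prp} \label{prpequal}
Let~$F_1, \ldots, F_m$ be self-adjoint operators on a Hilbert space~$I$ of dimension~$f$,
where~$1 \leq f \leq m-2$. Assume that for every~$\sigma \in \Sm$ there is a unitary
operator~$U_\sigma$ satisfying~(\ref{Fsymm}). Then~$F_1 = \cdots = F_m$.
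\end{Prp}
\Proof It is immediate from~(\ref{Fsymm}) that
\beq \label{commute}
\sigma \mbox{ fixes each of } 1, \ldots, k \quad \Longrightarrow \quad
U_\sigma \mbox{ commutes with every element of } \A_k \:.
\eeq
Let~$j \in \{0, \ldots, m\}$ be the largest number for which there is a decomposition
\[ \1 \;=\; Q_0 + \cdots + Q_j \]
into~$j+1$ non-zero, mutually orthogonal projectors of~$\A_j$ (for~$j=0$ such a
decomposition exists). Then~$j+1 \leq f \leq m-2$, so that
\[ x := j+1\:, \qquad y := j+2\:, \qquad z := j+3 \]
all lie in~$\{1, \ldots, m\}$. As~$j$ is maximal, $\1$ can be decomposed in this way neither
into~$j+2$ projectors of~$\A_x$ nor into~$j+3$ projectors of~$\A_y$. Therefore,
\begin{description}
\item[(A)] none of the~$Q_a$ splits in~$\A_x$,
\item[(B)] at most one of the~$Q_a$ splits in~$\A_y$.
\end{description}

We claim that~$F_y \in \A_x$. For given~$a,b \in \{0, \ldots, j\}$ we set
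\[ B \;=\; Q_a F_x Q_b \;\in\; \A_x \:, \qquad C \;=\; Q_a F_y Q_b \:. \]
Since~$F_y$ is the sum of its blocks~$C$, it suffices to show that~$C \in \A_x$.
The transposition~$\tau$ of~$x$ and~$y$ fixes~$1, \ldots, j$, and
thus~$C = U_\tau B U_\tau^{-1}$ by~(\ref{Fsymm}) and~(\ref{commute}).
If~$B \in \A_j$, it follows from~(\ref{commute}) that~$C=B$. This settles the case~$B=0$.
It also settles the case~$a=b$, because then~$B$ is a multiple of~$Q_a$ by~(A) and
Lemma~\ref{lemmasplit}.

Now let~$a \neq b$ and~$B \neq 0$. By~(B), one of the projectors~$Q_a$, $Q_b$ does not split
in~$\A_y$. Taking adjoints exchanges~$a$ and~$b$, so we may assume that this projector
is~$Q_b$. Applying Lemma~\ref{lemmasplit} to~$Q_a$ in~$\A_x$ and to~$Q_b$ in~$\A_y$,
we obtain~$\alpha, \beta \in \C$ with
\[ B B^* \;=\; Q_a\, (F_x Q_b F_x)\, Q_a \;=\; \alpha\, Q_a \:, \qquad
B^* C \;=\; Q_b\, (F_x Q_a F_y)\, Q_b \;=\; \beta\, Q_b \:. \]
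Here~$\alpha \neq 0$ because~$B \neq 0$. Hence the identity
\[ \alpha\, C \;=\; B B^* C \;=\; \beta\, B \]
shows that~$C \in \A_x$, and the claim is proved.

The transposition~$\rho$ of~$y$ and~$z$ fixes~$1, \ldots, x$. The claim
and~(\ref{commute}) thus yield
\[ F_z \;=\; U_\rho\, F_y\, U_\rho^{-1} \;=\; F_y \:. \]
Conjugating by~$U_\sigma$ gives~$F_{\sigma(z)} = F_{\sigma(y)}$ for every~$\sigma \in \Sm$,
so that any two of the operators agree (this last step is the principle ``collision implies
collapse'' of~\cite{KM, CS}).
\QED

\noindent {\em{Proof of Theorem~\ref{thmmain}.}}
Suppose that~$\Sm$ is an outer symmetry group. By~(\ref{fbound}) and
Lemma~\ref{lemmaF}~(i), the local correlation operators satisfy the assumptions of
Proposition~\ref{prpequal}, and hence they coincide. Lemma~\ref{lemmaF}~(ii)
gives~$f \leq n$, contrary to~(\ref{fbound}).
\QED

\section{Examples and the Alternating Group} \label{sec4}
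Neither inequality in~(\ref{fbound}) can be weakened. This is seen from the following two
systems, which are implicit in the proof of~\cite[Lemma~9.3]{F}.

\begin{Example} \em
Let~$S$ be an inner product space of signature~$(n,n)$ and~$H = \C^m \otimes S$.
We let~$E_x$ project onto~$e_x \otimes S$, where~$(e_x)$ is the standard basis of~$\C^m$.
The group~$\Sm$ acts unitarily on the first factor and permutes the~$E_x$. Hence the projector
on any negative definite, $\Sm$-invariant subspace~$I$ defines a permutation symmetric system.
Choosing a negative definite subspace~$N \subset S$ of dimension~$n$ and a
non-zero vector~$s \in N$, the subspaces
\[ I \;=\; (e_1 + \cdots + e_m) \otimes N \qquad \mbox{and} \qquad
I \;=\; \Big\{ c \otimes s \;\Big|\; c \in \C^m,\; \sum_{x \in M} c_x = 0 \Big\} \]
give such systems with~$f=n$ and~$f=m-1$, respectively.
\QEDrem
\end{Example}

At the cost of one more space-time point, the argument works with even permutations alone.

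\begin{Corollary}
Let~$n = \min_{x \in M} q_x$. If~$n<f<m-2$, then the alternating group of~$M$ is not an
outer symmetry group of the system.
\end{Corollary}
\Proof In the proof of Proposition~\ref{prpequal} we now have~$j+1 \leq f \leq m-3$, so that
also~$w := j+4$ lies in~$M$. We only used that~$\tau$ fixes~$1, \ldots, j$ and maps~$x$ to~$y$,
and that~$\rho$ fixes~$1, \ldots, x$ and maps~$y$ to~$z$. Thus we can take the
cycles~$\tau = (x\,y\,z)$ and~$\rho = (y\,z\,w)$. The last step remains valid because the
alternating group is doubly transitive for~$m \geq 4$. We conclude again with
Lemma~\ref{lemmaF}.
\QED

\end{document}
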